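\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SRPP}{\mathrm{SRPP}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\rd}{\mathrm{read}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
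{\Large\bf A combinatorial rule for Segre--Schwartz--MacPherson\\[3pt] classes of Schubert cells in Grassmannians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Rim\'anyi expressed the Segre--Schwartz--MacPherson classes of Schubert cells in Grassmannians by symmetric power series $\tilde s_\lambda$, and conjectured that their Schur coefficients alternate in sign. The known proof of the alternation is geometric and does not say what the coefficients count. We give a cancellation-free rule for all of them, in terms of reverse plane partitions whose diagonals increase by steps of at least two. The rule extends to a two-parameter deformation of $\tilde s_\lambda$, whose Schur coefficients are thereby shown to be polynomials with nonnegative coefficients. The proof uses operators resembling those that Guo, Kang and Liu used for hybrid Grothendieck polynomials. Our operators satisfy the Temperley--Lieb relations, and we prove an analogue of the Fomin--Greene theorem for that setting.
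\end{abstract}

\section{Introduction}

The Segre--Schwartz--MacPherson (SSM) class of a subvariety is an inhomogeneous deformation of its fundamental class, and it is additive on constructible sets. Feh\'er and Rim\'anyi \cite{FR} showed that the SSM classes of Schubert cells in Grassmannians are governed by one family of symmetric power series. Put $\x_n=(x_1,\dots,x_n)$ and $\rho=(n-1,\dots,1,0)$, and let $\Alt=\sum_{w\in S_n}\mathrm{sgn}(w)\,w$ act on the variables. For a partition $\lambda$ with at most $n$ parts,
\begin{equation}\label{eq:stilde}
\tilde s_\lambda(\x_n)=\frac{1}{\Alt(\x_n^\rho)}\,
\Alt\Bigg(\x_n^\rho\prod_{i=1}^n\Big(\frac{x_i}{1+x_i}\Big)^{\lambda_i}\prod_{1\le i\le j\le n}\frac{1+x_i-x_j}{1+x_i}\Bigg).
\end{equation}
At the Chern roots of the dual tautological bundle of $\mathrm{Gr}(n,N)$, this series gives the SSM class of the Schubert cell indexed by $\lambda$. Its Schur expansion gives the Schubert expansion of that class.

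It was conjectured in \cite{FR} that the coefficient of $s_\mu$ in $\tilde s_\lambda$ has sign $(-1)^{|\mu|-|\lambda|}$. Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS1} proved the alternation of SSM classes of Schubert cells by means of characteristic cycles. That argument leaves open the problem of finding a positive formula. For $\lambda=\varnothing$, one can be read off from the binomial determinants of Parusi\'nski and Pragacz \cite{PP}. Lattice models, such as the generic pipe dreams of Knutson and Zinn-Justin \cite{KZ}, give expansions in monomials. To our knowledge, no positive rule for the Schur coefficients was known for general $\lambda$. This paper supplies one.

Write $(i,j)$ for the box in row $i$ and column $j$ of a Young diagram. The boxes with $j-i=k$ form the $k$-th \emph{diagonal}.

\begin{definition}
A \emph{sparse reverse plane partition} of shape $\mu$ is a filling $T$ of $\mu$ with integers, of any sign, such that
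\[
T(i,j)\le T(i,j+1),\qquad T(i,j)\le T(i+1,j),\qquad T(i,j)+2\le T(i+1,j+1)
\]
whenever the boxes involved lie in $\mu$. These fillings form the set $\SRPP(\mu)$.
\end{definition}

To $T\in\SRPP(\mu)$ we attach the following data.
\begin{itemize}
\item $\ver(T)$ is the number of boxes whose entry equals the entry directly below.
\item $\hor(T)$ is the number of boxes whose entry equals the entry directly to the left. A box counted by $\ver(T)$ or $\hor(T)$ is called \emph{redundant}. By the diagonal condition, no box is counted by both.
\item The \emph{reading word} $\rd(T)$ lists the entries of the non-redundant boxes, diagonal by diagonal from northeast to southwest, each diagonal from top to bottom.
\end{itemize}

The reading word directs a walk in Young's lattice. Call $i-j$ the \emph{index} of the box $(i,j)$. A partition has at most one addable or removable box of each index.

\begin{definition}\label{def:walk}
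Let $\rd(T)=i_1\cdots i_m$. A \emph{$T$-walk} from $\nu$ to $\lambda$ is a sequence of partitions $P=(\nu=\nu^0,\nu^1,\dots,\nu^m=\lambda)$ with the following property. For each $k$, the partition $\nu^{k-1}$ has an addable or removable box of index $i_k$, and $\nu^k$ arises by one of four moves:
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
add the addable box & (weight $1$), & do not add it & (weight $\beta$),\\
remove the removable box & (weight $\alpha\beta$), & do not remove it & (weight $\alpha$).
\end{tabular}
\end{center}
The weight $\wt(P)$ is the product of the weights of the moves.
\end{definition}

Let $\mathcal P(\lambda,\mu)$ be the set of pairs $(T,P)$, where $T\in\SRPP(\mu)$ and $P$ is a $T$-walk from $\varnothing$ to $\lambda$. This set is finite. Our first result is the promised rule.

\begin{theorem}\label{THM-1}
For any partition $\lambda$ with at most $n$ parts,
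\[
\tilde s_\lambda(\x_n)=\sum_\mu(-1)^{|\mu|-|\lambda|}\,\#\mathcal P(\lambda,\mu)\;s_\mu(\x_n).
\]
\end{theorem}

The weights $\alpha$ and $\beta$ refine this count. Define
\begin{equation}\label{eq:S}
\cS_\lambda(\x_n;\alpha,\beta)=\frac{1}{\Alt(\x_n^\rho)}\,
\Alt\Bigg(\x_n^\rho\prod_{i=1}^n\frac{x_i^{\lambda_i}}{(1-\beta x_i)^{\lambda_i+1}}\prod_{1\le i<j\le n}\frac{1-\beta x_i+\alpha x_j}{1-\beta x_i}\Bigg).
\end{equation}

\begin{theorem}\label{THM-2}
For any partition $\lambda$ with at most $n$ parts,
\[
\cS_\lambda(\x_n;\alpha,\beta)=\sum_\mu\ \sum_{(T,P)\in\mathcal P(\lambda,\mu)}\alpha^{\ver(T)}\beta^{\hor(T)}\wt(P)\;s_\mu(\x_n).
\]
In particular, every Schur coefficient of $\cS_\lambda$ lies in $\ZZ_{\ge0}[\alpha,\beta]$.
\end{theorem}

For example, Figure \ref{fig:1} lists $\mathcal P((1),(2,1))$. Each of the five fillings admits exactly one walk. The first terms of $\cS_{(1)}$ are
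\[
\cS_{(1)}=s_{(1)}+2\beta s_{(2)}+(\alpha+\beta)s_{(1,1)}+(3\alpha\beta+2\beta^2)s_{(2,1)}+\cdots,
\]
so the coefficient of $s_{(2,1)}$ in $\tilde s_{(1)}$ is $5$.

\begin{figure}[ht]
\centering
\ytableausetup{boxsize=1.7em}
\begin{tabular}{c|ccccc}
$T$&
\begin{ytableau}0&0\\0\end{ytableau}&
\begin{ytableau}-1&0\\-1\end{ytableau}&
\begin{ytableau}-1&0\\0\end{ytableau}&
\begin{ytableau}0&0\\1\end{ytableau}&
\begin{ytableau}-1&0\\1\end{ytableau}\\[26pt]
$\rd(T)$&$0$&$0,-1$&$0,-1,0$&$0,1$&$0,-1,1$\\[3pt]
$\alpha^{\ver(T)}\beta^{\hor(T)}$&$\alpha\beta$&$\alpha$&$1$&$\beta$&$1$\\[3pt]
$\wt(P)$&$1$&$\beta$&$\alpha\beta$&$\beta$&$\beta^2$
\end{tabular}
\caption{The five elements of $\mathcal P((1),(2,1))$.}\label{fig:1}
\end{figure}

Theorem \ref{THM-2} has the following special cases.
\begin{itemize}
\item $\alpha=\beta=1$: we have $\tilde s_\lambda(\x_n)=(-1)^{|\lambda|}\cS_\lambda(-\x_n;1,1)$, which gives Theorem \ref{THM-1}.
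\item $\beta=0$: $\cS_\lambda$ is the stable Grothendieck polynomial with parameter $\alpha$. Its Schur expansion is due to Lenart \cite{Lenart}.
\item $\alpha=0$: $\cS_\lambda$ is $\prod_i(1-\beta x_i)^{-1}$ times a weak stable Grothendieck polynomial; see \cite{HS,Yel} for the Schur positivity of the latter.
\end{itemize}
The geometric argument of \cite{AMSS1} concerns only $\alpha=\beta$. As far as we know, positivity in $\alpha$ and $\beta$ is new.

We follow Guo, Kang and Liu \cite{GKL} in using noncommutative Schur functions. They generate hybrid Grothendieck polynomials by operators $u_i(1+d_i)$, in which an operator that adds boxes is combined with one that removes a box, and they apply the theory of noncommutative Schur functions of Fomin and Greene \cite{FG}. Our operators resemble theirs, with a removal factor on both sides. If $u_i$ adds and $d_i$ removes a box of index $i$, our operators are
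\begin{equation}\label{eq:E}
E_i=(1+\beta d_i)\,u_i\,(1+\alpha d_i).
\end{equation}
With $\kappa=\alpha\beta$, they satisfy the Temperley--Lieb relations
\begin{equation}\label{eq:TL}
E_i^2=(\alpha+\beta)E_i,\qquad E_iE_{i\pm1}E_i=\kappa E_i,\qquad E_iE_j=E_jE_i\quad(|i-j|\ge2).
\end{equation}
The theorem of \cite{FG} no longer applies. It requires $E_j[E_i,E_j]=[E_i,E_j]E_i$, and for $j=i+1$ the two sides now differ by $\kappa(E_{i+1}-E_i)$. Our last result replaces it.

Let $\Bbbk$ be an integral domain, and let $\alpha,\beta,\kappa\in\Bbbk$ with $(\alpha+\beta)^2\ne\kappa$. Let $E_i$ ($i\in\ZZ$) be operators on a torsion-free $\Bbbk$-module $V$ that satisfy \eqref{eq:TL}. Assume that each $v\in V$ is killed by all but finitely many $E_i$. Set
\[
R_i(x)=1+\frac{x}{1-\beta x}E_i,\qquad H(x)=\cdots R_{-1}(x)R_0(x)R_1(x)\cdots .
\]
For $\rd(T)=i_1\cdots i_m$, write $E_T=E_{i_m}\cdots E_{i_1}$.

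\begin{theorem}\label{THM-3}
Under these assumptions,
\[
H(x_n)\cdots H(x_1)=\sum_\mu s_\mu(\x_n)\sum_{T\in\SRPP(\mu)}\alpha^{\ver(T)}\beta^{\hor(T)}E_T .
\]
\end{theorem}

Section \ref{sec:2} proves Theorem \ref{THM-3}, and Section \ref{sec:3} deduces Theorems \ref{THM-1} and \ref{THM-2}. The proofs are elementary and use no geometry. Section \ref{sec:4} lists some questions that remain open.

\section{Proof of Theorem \ref{THM-3}}\label{sec:2}

We antisymmetrize $\x_n^\rho H(x_n)\cdots H(x_1)$ and discard terms that antisymmetrize to zero. Cancellation at a first violation is the classical approach, also used in \cite{FG}. Here we scan by diagonals, and one of the cancellations involves three rows.

All identities below are between operators on $V[[x_1,\dots,x_n]]$. Only finitely many words of a given length in the $E_i$ act nontrivially on a given $v\in V$. Hence every sum is finite once it is applied to $v$ and a degree is fixed.

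Write $\delta=\alpha+\beta$ and $\hat x=x/(1-\beta x)$, so that $1+\beta\hat x=1/(1-\beta x)$. For $c\in\ZZ$, put
\[
H_c(x)=R_c(x)R_{c+1}(x)\cdots,\qquad G_c(x)=(1+\beta\hat x)H_{c+1}(x).
\]

\subsection{The exchange relation}

For two variables $x$ and $y$, define
\begin{gather*}
D=1+\delta\hat x+\kappa\hat x\hat y,\qquad K_c=K_c(x,y)=H_{c+1}(y)H_c(x),\\
S_c=D^{-1}E_cK_c,\qquad M_c=K_c+\hat yS_c .
\end{gather*}

\begin{lemma}\label{lem:exch}
For every $c\in\ZZ$, the following hold.
\begin{itemize}
\item[(1)] $K_c(x,y)-K_c(y,x)=(\hat x-\hat y)S_c$.
\item[(2)] $S_c$ and $M_c$ are symmetric in $x$ and $y$.
\item[(3)] $S_c=E_cM_{c+1}$.
\item[(4)] $H(x)H(y)=H(y)H(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=(\hat y-\hat x)/D$. We use the Yang--Baxter equation (see \cite{Baxter}) in the form
\begin{equation}\label{eq:YB}
(1+\theta E_c)R_{c+1}(y)R_c(x)=R_{c+1}(x)R_c(y)(1+\theta E_{c+1}).
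\end{equation}
To verify it, use \eqref{eq:TL} and $\hat x+\theta D=\hat y$. Both sides become
\[
1+\hat y(E_c+E_{c+1})+\theta\hat yE_cE_{c+1}+\hat x\hat yE_{c+1}E_c .
\]
Since $E_c$ commutes with $H_{c+2}(y)$, we also have
\begin{equation}\label{eq:Krec}
K_c=R_{c+1}(y)R_c(x)K_{c+1}.
\end{equation}
Fix $v\in V$, and choose $N>c$ with $E_iv=0$ for all $i\ge N$. Then $K_N$ and $1+\theta E_N$ fix $v$. Applying \eqref{eq:Krec} and \eqref{eq:YB} repeatedly moves the factor $1+\theta E_c$ to the right until it becomes $1+\theta E_N$. This gives $(1+\theta E_c)K_c(x,y)v=K_c(y,x)v$, which is (1).

The left side of (1) is antisymmetric, so $S_c$ is symmetric. Then (1) says that $M_c$ is symmetric. This proves (2).

By \eqref{eq:TL}, $E_cR_{c+1}(y)R_c(x)=E_c(D+\hat yE_{c+1})$. Together with \eqref{eq:Krec}, this gives $E_cK_c=D\,E_c(K_{c+1}+\hat yS_{c+1})$, which is (3).

Finally, fix $v$ and a bound on the degree. For $c$ sufficiently negative, $K_cv$ agrees with $H(y)H(x)v$ up to that degree, and $E_cK_cv$ vanishes up to that degree. So (4) follows from (1).
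\end{proof}

\subsection{Two cancellations}

The terms to be discarded will be built from
\[
X_c=G_c(y)H_c(x)-\alpha\hat xK_{c+1},\qquad Y_c=\beta\hat x\hat y\,E_{c-1}K_c .
\]

\begin{lemma}\label{lem:two}
The operator $E_c(X_c+Y_c)$ is symmetric in $x$ and $y$.
\end{lemma}

\begin{proof}
Put $p=\hat x\hat y$. We have $E_cG_c(y)H_c(x)=(1+\beta\hat y)DS_c$. By Lemma \ref{lem:exch}(3), $E_cK_{c+1}=S_c-\hat yE_cS_{c+1}$. Since $\delta-\alpha=\beta$, we obtain
\[
E_cX_c=\big(1+\beta(\hat x+\hat y)+(\kappa+\beta\delta)p\big)S_c+\alpha pE_cS_{c+1}+\beta\kappa p\,\hat yS_c .
\]
Next, $K_c=M_c-\hat yS_c$, and $E_cE_{c-1}S_c=\kappa S_c$ because $S_c$ begins with $E_c$. Hence
\[
E_cY_c=\beta pE_cE_{c-1}M_c-\beta\kappa p\,\hat yS_c .
\]
The last terms of the two displays cancel. All other terms are symmetric by Lemma \ref{lem:exch}(2).
\end{proof}

\begin{lemma}\label{lem:three}
The antisymmetrization of $Q=H_{c+1}(y)H_c(x)H_{c-1}(w)$ over the three variables $w,x,y$ is zero.
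\end{lemma}

\begin{proof}
Let $Q'$ be the antisymmetrization. Write $Q=K_c(x,y)H_{c-1}(w)$ and antisymmetrize first in $x,y$. Lemma \ref{lem:exch}(1) shows that $Q'$ has $E_c$ as a left factor. Now write $Q=H_{c+1}(y)K_{c-1}(w,x)$ and antisymmetrize first in $w,x$. As $E_{c-1}$ commutes with $H_{c+1}(y)$, we see that $Q'$ also has $E_{c-1}$ as a left factor.

So for $v\in V$, each coefficient $u$ of $Q'v$ lies in $E_cV\cap E_{c-1}V$. Then $E_cu=E_{c-1}u=\delta u$, and $E_cE_{c-1}u=\kappa u$. Therefore $(\delta^2-\kappa)u=0$, and $u=0$ because $V$ is torsion-free.
\end{proof}

\subsection{Adding one diagonal}

Call $\bc=(c_1,\dots,c_r)$ \emph{sparse} if $c_{i+1}\ge c_i+2$ for all $i$. The entries are integers, except that $c_1=-\infty$ is allowed. We set $E_{-\infty}=1$ and $G_{-\infty}(x)=H(x)$, and write
\[
E_\bc=E_{c_1}\cdots E_{c_r},\qquad G_\bc=G_{c_r}(y_r)\cdots G_{c_1}(y_1).
\]
A \emph{successor} of $\bc$ is a sparse sequence of integers $\bd=(d_1,\dots,d_{r'})$ such that $r'\in\{r-1,r\}$ and $c_i\le d_i\le c_{i+1}$ for $i\le r'$. Here $c_{r+1}=+\infty$. For such $\bd$, let
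\begin{equation}\label{eq:ei}
e_i=\begin{cases}\beta,&\text{if }d_i=c_i,\\ \alpha,&\text{if }d_i=c_{i+1},\\ E_{d_i},&\text{otherwise.}\end{cases}
\end{equation}
We write $F\equiv F'$ if the antisymmetrization of $F-F'$ over $y_1,\dots,y_r$ is zero.

\begin{proposition}\label{prop:step}
For any sparse sequence $\bc$ of length $r\ge1$,
\begin{equation}\label{eq:step}
E_\bc G_\bc\equiv\sum_{\bd}y_1\cdots y_{r'}\;E_\bc\,e_1\cdots e_{r'}\,G_\bd ,
\end{equation}
where $\bd$ runs over the successors of $\bc$.
\end{proposition}

\begin{proof}
Let $\varepsilon(c,d)=\beta$ if $d=c$, and $\varepsilon(c,d)=E_d$ if $d>c$. Define
\[
G_c^m(x)=1+x\sum_{d\in\ZZ,\ d\ge\max(c,m)}\varepsilon(c,d)\,G_d(x).
\]
Expanding $H_m$ by its leftmost generator gives $H_m(x)=1+x\sum_{d\ge m}E_dG_d(x)$. Also $G_c(x)=H_{c+1}(x)+\beta xG_c(x)$ for $c\in\ZZ$. Hence
\begin{equation}\label{eq:Gm}
G_c^m=G_c\quad\text{if }m\le c,\qquad\qquad G_c^m=H_m\quad\text{if }m>c .
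\end{equation}

We choose $d_1,d_2,\dots$ one at a time. Put $d_0=-\infty$, and for $1\le s\le r$ let
\begin{align*}
\Psi_s=\sum y_1\cdots y_{s-1}\,E_\bc\,e_1\cdots e_{s-1}\;&G_{c_r}(y_r)\cdots G_{c_{s+1}}(y_{s+1})\\
&\cdot G_{c_s}^{\,d_{s-1}+2}(y_s)\;G_{d_{s-1}}(y_{s-1})\cdots G_{d_1}(y_1).
\end{align*}
The sum is over the sparse integer sequences $(d_1,\dots,d_{s-1})$ with $c_i\le d_i\le c_{i+1}$. Then $\Psi_1=E_\bc G_\bc$. Expanding the factor in $y_r$ shows that $\Psi_r$ is the right side of \eqref{eq:step}. It remains to prove $\Psi_s\equiv\Psi_{s+1}$ for $s<r$.

Fix $d_1,\dots,d_{s-1}$, and write
\[
x=y_s,\qquad y=y_{s+1},\qquad c=c_{s+1},\qquad m=\max(c_s,d_{s-1}+2).
\]
Since $d_{s-1}\le c_s\le c-2$, we have $m\le c$. In $\Psi_s$, the factors that involve $x$ and $y$ multiply to
\begin{equation}\label{eq:old}
x\sum_{m\le d\le c-1}\varepsilon(c_s,d)\,G_c(y)G_d(x)+G_c(y)H_c(x).
\end{equation}
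Here we used that $E_d$ commutes with $G_c(y)$ for $d\le c-1$.

The operators $G_{c_j}(y_j)$ with $j\ge s+2$ involve only generators $E_i$ with $i\ge c+3$, so they commute with $e_s$. Thus the terms of $\Psi_{s+1}$ with the same $d_1,\dots,d_{s-1}$ are obtained by replacing \eqref{eq:old} with
\begin{equation}\label{eq:new}
x\sum_{m\le d\le c-1}\varepsilon(c_s,d)\,G_c^{\,d+2}(y)G_d(x)+\alpha x\,G_c^{\,c+2}(y)G_c(x).
\end{equation}
We compare the two expressions using \eqref{eq:Gm}. The terms with $d\le c-2$ agree. The last terms differ by $X_c$. The terms with $d=c-1$, if present, differ by
\[
xE_{c-1}\big(G_c(y)-H_{c+1}(y)\big)G_{c-1}(x)=Y_c .
\]

The factor $E_c$ of $E_\bc$ commutes with the rest of $E_\bc$, with $e_1,\dots,e_{s-1}$, and with $G_{c_j}(y_j)$ for $j\ge s+2$. We may therefore move it directly in front of the difference. There are two cases.

Case 1: $m\le c-1$. The difference is $E_c(X_c+Y_c)$, multiplied on both sides by factors free of $x$ and $y$. By Lemma \ref{lem:two}, it is symmetric in $x,y$, so it is $\equiv0$.

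Case 2: $m=c$. Then $s\ge2$ and $d_{s-1}=c-2$. The difference is $E_cX_c$, which by Lemma \ref{lem:two} we may replace with $-E_cY_c$. Put $w=y_{s-1}$. The only factors involving $w$ are the scalar $w$ and the operator $G_{c-2}(w)$ immediately to the right. Now
\[
E_cY_c\cdot wG_{c-2}(w)=\beta\,\hat w\hat x\hat y\;E_cE_{c-1}\;H_{c+1}(y)H_c(x)H_{c-1}(w).
\]
The scalar in front is symmetric in $w,x,y$. By Lemma \ref{lem:three}, this term is $\equiv0$ as well.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{THM-3}]
We fill rows $1,\dots,n$ diagonal by diagonal, from southwest to northeast. At time $k\ge-n$ we have a filling $T$ of some boxes on the diagonals up to $k$. At time $-n$ the filling is empty. Row $i$ is \emph{open} at time $k$ if it has a box on diagonal $k$, or if $i\le-k$. In the first case, let $c_i$ be the entry of that box. In the second case the row has not started, and we put $c_i=-\infty$.

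To pass to time $k+1$, take the open rows with $i\ge-k$, and let $\bc$ list their values $c_i$ from top to bottom. Choose a successor $\bd$ of $\bc$, and write its entries on diagonal $k+1$ in these rows, starting from the top. Only the lowest of these rows may receive no entry, and it is then closed. By induction, the rows in question are consecutive and $\bc$ is sparse. The process stops when no row is open.

The conditions $c_i\le d_i$, $d_i\le c_{i+1}$ and $d_i+2\le d_{i+1}$ are the row, column and diagonal conditions. So the completed fillings are exactly the sparse reverse plane partitions with at most $n$ rows, each obtained once. The first two cases of \eqref{eq:ei} are the boxes counted by $\hor$ and $\ver$.

Let $\mathcal T_k$ be the set of fillings at time $k$, completed ones included. Define $\ver(T)$, $\hor(T)$ and $E_T$ for them as before, and let $\sh(T)$ be the vector of row lengths. We claim that for every $k\ge-n$,
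\begin{equation}\label{eq:inv}
\Alt\big(\x_n^\rho H(x_n)\cdots H(x_1)\big)=
\Alt\Bigg(\sum_{T\in\mathcal T_k}\alpha^{\ver(T)}\beta^{\hor(T)}\,\x_n^{\rho+\sh(T)}\,E_T\prod_{i\text{ open}}G_{c_i}(x_i)\Bigg),
\end{equation}
where $i$ decreases from left to right in the product. We claim also that each $E_T$ has $E_\bc$ as a right factor.

Both claims are clear for $k=-n$. Suppose that they hold at time $k$, and let $T\in\mathcal T_k$ have an open row. An open row $i\ge-k$ has length $k+i$, so the exponent of $x_i$ in $\x_n^{\rho+\sh(T)}$ is $n+k$. This monomial is therefore symmetric in the variables of these rows. We may thus apply Proposition \ref{prop:step} to the factor $E_\bc G_\bc$ of the term of $T$. The result is the sum of the terms of the extensions of $T$ in $\mathcal T_{k+1}$. This proves \eqref{eq:inv} at time $k+1$.

For the second claim, note that an entry common to $\bc$ and $\bd$ differs by at least $2$ from every other entry of either sequence. Hence
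\[
E_\bc\prod_{d_i\notin\bc}E_{d_i}=\Big(\prod_{c_i\notin\bd}E_{c_i}\Big)E_\bd .
\]

A term of \eqref{eq:inv} with an open row has degree at least $n+k$. Letting $k\to\infty$, we get
\[
\Alt\big(\x_n^\rho H(x_n)\cdots H(x_1)\big)=\sum_\mu\Alt(\x_n^{\mu+\rho})\sum_{T\in\SRPP(\mu)}\alpha^{\ver(T)}\beta^{\hor(T)}E_T,
\]
where $\mu$ has at most $n$ parts. By Lemma \ref{lem:exch}(4), the left side equals $\Alt(\x_n^\rho)H(x_n)\cdots H(x_1)$. Dividing by $\Alt(\x_n^\rho)$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{THM-1} and \ref{THM-2}}\label{sec:3}

From now on, $\Bbbk=\ZZ[\alpha,\beta]$, $\delta=\alpha+\beta$ and $\kappa=\alpha\beta$. Note that $\delta^2\ne\kappa$. Let $V$ be the free $\Bbbk$-module on all partitions, and write $\langle\lambda|F|\nu\rangle$ for the coefficient of $\lambda$ in $F\nu$.

\subsection{The operators}

Let $u_i$ add, and $d_i$ remove, a box of index $i$. Each gives $0$ when this is impossible. Define $E_i$ by \eqref{eq:E}. If $\nu^+$ is obtained from $\nu$ by adding a box of index $i$, then
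\begin{equation}\label{eq:act}
E_i\,\nu=\nu^++\beta\nu,\qquad E_i\,\nu^+=\alpha\nu^++\alpha\beta\nu .
\end{equation}
A partition with no addable or removable box of index $i$ is killed by $E_i$. So each partition is killed by all but finitely many $E_i$. Comparing \eqref{eq:act} with Definition \ref{def:walk} gives
\begin{equation}\label{eq:walk}
\langle\lambda|E_T|\nu\rangle=\sum_P\wt(P),
\end{equation}
summed over the $T$-walks from $\nu$ to $\lambda$.

Encode $\nu$ by the doubly infinite $01$-sequence with ones at the positions $\nu_r-r$, $r\ge1$. Then $E_i$ acts on the positions $-i-1$ and $-i$. An addable box corresponds to $10$, and a removable box to $01$.

\begin{lemma}\label{lem:TL}
The operators \eqref{eq:E} satisfy \eqref{eq:TL}.
\end{lemma}

\begin{proof}
This is the usual spin representation, and we recall the check. The last relation is clear. On its two positions, $E_i$ factors as $\iota\circ\pi$, where
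\[
\pi([10])=1,\qquad\pi([01])=\alpha,\qquad\pi([00])=\pi([11])=0,\qquad\iota(1)=[01]+\beta\,[10].
\]
We have $\pi\circ\iota=\alpha+\beta$, which gives the first relation. The map $(\pi\otimes1)(1\otimes\iota)$ fixes $[1]$ and multiplies $[0]$ by $\alpha\beta$. The map $(1\otimes\pi)(\iota\otimes1)$ fixes $[0]$ and multiplies $[1]$ by $\alpha\beta$. Their product in either order is $\alpha\beta$, which gives the second relation.
\end{proof}

\subsection{The symmetrization formula}

The next statement is a form of the coordinate Bethe ansatz for the six-vertex model; compare \cite{Baxter,Borodin}. We prove it in our normalization.

\begin{proposition}\label{prop:bethe}
If $\lambda$ has at most $n$ parts, then
\[
\langle\lambda|H(x_n)\cdots H(x_1)|\varnothing\rangle=\cS_\lambda(\x_n;\alpha,\beta).
\]
Otherwise the left side is zero.
\end{proposition}

\begin{proof}
Put $z_i=\hat x_i$, and for $b=(b_1>\dots>b_n\ge0)$ define
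\[
\Delta(s,t)=\frac{1+\delta t+\kappa st}{s-t},\qquad
W_b(z_1,\dots,z_n)=\sum_{w\in S_n}w\Big(z_1^{b_1}\cdots z_n^{b_n}\prod_{i<j}\Delta(z_i,z_j)\Big).
\]
One checks that $\Delta(z_i,z_j)=(1-\beta x_i+\alpha x_j)/(x_i-x_j)$. So \eqref{eq:S} reads
\begin{equation}\label{eq:SW}
\cS_\lambda(\x_n;\alpha,\beta)=\prod_{i=1}^n(1+\beta z_i)\cdot W_{\lambda+\rho}(z_1,\dots,z_n).
\end{equation}
We argue by induction on $n$, the case $n=0$ being trivial.

Write $z=z_n$, and let $\nu$ have at most $n-1$ parts. The factors of $H(x_n)$ sweep the sequence of $\nu$ from left to right. Each acts on a pair of digits. The left digit is handed over by the previous factor, and the right digit is an original digit of $\nu$. The weights are
\[
\begin{array}{lll}
11\to11:\ 1,\qquad&10\to10:\ 1+\beta z,\qquad&01\to01:\ 1+\alpha z,\\
00\to00:\ 1,&10\to01:\ z,&01\to10:\ \kappa z .
\end{array}
\]
Number each pair by the position of its right digit plus $n-1$. The pairs with negative numbers are all $11$. Among the others, the right input is $1$ exactly at $a_r=\nu_r+n-1-r$ for $r<n$. If the result is $\lambda$, the left output is $1$ exactly at $b_r=\lambda_r+n-r$ for $r\le n$.

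It follows that $\langle\lambda|H(x_n)|\nu\rangle=0$ unless $\lambda$ has at most $n$ parts and $b_{r+1}\le a_r\le b_r$ for all $r<n$. In that case, multiplying the weights gives
\begin{equation}\label{eq:branch}
\langle\lambda|H(x_n)|\nu\rangle=(1+\beta z)z^{b_n}\prod_{r=1}^{n-1}\omega_r(a_r),
\end{equation}
where
\[
\omega_r(a)=\begin{cases}\kappa z,&\text{if }a=b_r,\\
(1+\delta z+\kappa z^2)\,z^{b_r-a-1},&\text{if }b_{r+1}<a<b_r,\\
z^{b_r-a-1},&\text{if }a=b_{r+1}.\end{cases}
\]
By \eqref{eq:SW} and induction, it remains to show that
\begin{equation}\label{eq:goal}
z^{b_n}\sum_a\ \prod_{r=1}^{n-1}\omega_r(a_r)\cdot W_a(z_1,\dots,z_{n-1})=W_b(z_1,\dots,z_{n-1},z).
\end{equation}
The sum is over strictly decreasing $a$ with $b_{r+1}\le a_r\le b_r$.

We first evaluate $\sum_a\prod_r\omega_r(a_r)z_r^{a_r}$. Summing a geometric series gives
\[
\sum_{a=b_{r+1}}^{b_r}\omega_r(a)z_r^a=U_r+L_r,
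\]
where
\[
U_r=z_r^{b_r}\Delta(z_r,z),\qquad L_r=z^{b_r-b_{r+1}}z_r^{b_{r+1}}\Delta(z,z_r).
\]
We must exclude the events $a_r=a_{r+1}=b_{r+1}$. Such an event has weight $\kappa z^{b_r-b_{r+1}}(z_rz_{r+1})^{b_{r+1}}$, and the events for $r$ and $r+1$ cannot occur together. Apply inclusion--exclusion, and merge each excluded event with the product $L_rU_{r+1}$ into
\begin{align*}
J_r&=L_rU_{r+1}-\kappa z^{b_r-b_{r+1}}(z_rz_{r+1})^{b_{r+1}}\\
&=z^{b_r-b_{r+1}}(z_rz_{r+1})^{b_{r+1}}\,
\frac{(1+\delta z+\kappa z^2)(1+\delta z_r+\kappa z_rz_{r+1})}{(z-z_r)(z_{r+1}-z)} .
\end{align*}
The sum then runs over all ways to cover $1,\dots,n-1$ by single factors $U_r$ or $L_r$ and double factors $J_r$, with no single $L_r$ followed by a single $U_{r+1}$.

Now multiply by $\prod_{i<j<n}\Delta(z_i,z_j)$ and symmetrize over $z_1,\dots,z_{n-1}$. The product $J_r\,\Delta(z_r,z_{r+1})$ is antisymmetric in $z_r,z_{r+1}$, and the remaining factors are symmetric in these two variables. So every term containing some $J_r$ vanishes. The surviving terms are $U_1\cdots U_{k-1}L_k\cdots L_{n-1}$ for $1\le k\le n$. After multiplication by $z^{b_n}$, the $k$-th of them gives the part of $W_b$ in which $z$ carries the exponent $b_k$. This proves \eqref{eq:goal}.
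\end{proof}

\subsection{The Schur expansions}

\begin{proof}[Proof of Theorems \ref{THM-1} and \ref{THM-2}]
By Lemma \ref{lem:TL}, Theorem \ref{THM-3} applies to the operators \eqref{eq:E}. Apply both sides to $\varnothing$ and take the coefficient of $\lambda$. Proposition \ref{prop:bethe} identifies the left side with $\cS_\lambda$, and \eqref{eq:walk} identifies the right side with the sum over $\mathcal P(\lambda,\mu)$. This is Theorem \ref{THM-2}.

Comparing \eqref{eq:stilde} with \eqref{eq:S} gives $\tilde s_\lambda(\x_n)=(-1)^{|\lambda|}\cS_\lambda(-\x_n;1,1)$, and Theorem \ref{THM-1} follows.
\end{proof}

The walks need not start at $\varnothing$. The same argument gives a skew version.

\begin{corollary}
For any partitions $\lambda$ and $\nu$, the six-vertex partition function $\langle\lambda|H(x_n)\cdots H(x_1)|\nu\rangle$ is Schur positive over $\ZZ_{\ge0}[\alpha,\beta]$. The coefficient of $s_\mu(\x_n)$ is
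\[
\sum\alpha^{\ver(T)}\beta^{\hor(T)}\wt(P),
\]
summed over $T\in\SRPP(\mu)$ and all $T$-walks $P$ from $\nu$ to $\lambda$.
\end{corollary}

The relations \eqref{eq:TL} depend on $\alpha$ and $\beta$ only through their sum. So we may also apply Theorem \ref{THM-3} to the same operators with $(\alpha+\beta,0)$ in place of $(\alpha,\beta)$. This gives an expansion in the variables $z_i$.

\begin{corollary}\label{cor:mt}
For any partition $\lambda$ with at most $n$ parts,
\[
\prod_{i=1}^n(1+\beta z_i)\cdot W_{\lambda+\rho}(z_1,\dots,z_n)
=\sum_\mu\ \sum_{\substack{(T,P)\in\mathcal P(\lambda,\mu)\\ \hor(T)=0}}(\alpha+\beta)^{\ver(T)}\wt(P)\;s_\mu(z_1,\dots,z_n).
\]
\end{corollary}

By \eqref{eq:branch}, the left side is a weighted enumeration of monotone triangles with bottom row $\lambda+\rho$. For $\lambda=\varnothing$ these correspond to alternating sign matrices. In that case, a closely related Schur expansion was found by Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite{AFKNT}. Corollary \ref{cor:mt} allows an arbitrary bottom row.

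\section{Concluding remarks}\label{sec:4}

\subsection{The inverse matrix}

The Chern--Schwartz--MacPherson classes of Schubert cells are dual to the SSM classes of the opposite cells \cite{AMSS2}. Their Schubert coefficients are therefore the entries of the inverse of the matrix in Theorem \ref{THM-1}. Aluffi and Mihalcea \cite{AM} conjectured that these entries are nonnegative, and Huh \cite{Huh} proved it geometrically. Our rule does not give a positive formula for them.

\begin{problem}
Find a cancellation-free formula for the inverse of the matrix with entries $(-1)^{|\mu|-|\lambda|}\#\mathcal P(\lambda,\mu)$.
\end{problem}

\subsection{Other flag varieties}

For Schubert cells in other flag varieties of type $A$, the Temperley--Lieb algebra has to be replaced by the Hecke algebra. The proofs of Lemmas \ref{lem:two} and \ref{lem:three} both use the relation $E_iE_{i\pm1}E_i=\kappa E_i$, which fails there.

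\begin{problem}
Extend Theorem \ref{THM-3} to the Hecke algebra.
\end{problem}

\subsection{Crystals}

In \cite{GKL}, the Schur expansion of a hybrid Grothendieck polynomial comes from a crystal. Our proof is by cancellation and does not produce one.

\begin{problem}
Construct a $\mathfrak{gl}_n$-crystal with character $\cS_\lambda(\x_n;1,1)$ whose highest weight elements of weight $\mu$ correspond naturally to $\mathcal P(\lambda,\mu)$.
\end{problem}

\end{document}
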